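\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\ee{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\one{{\bf 1}}

\begin{document}

\title{On the splitting of orbits at a planar two-fold: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a visible-visible two-fold of a planar discontinuous vector field, a sliding orbit can continue either to the left or to the right.
Simpson showed that if the discontinuity is replaced by a hysteretic band of width $2\ee$,
then the fraction of orbits that go right has an explicit limit as $\ee \to 0$.
This paper gives a short proof.
With horizontal distance travelled as the independent variable, all orbits switch simultaneously and obey one scalar ODE,
and the result follows from the mean value theorem.
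The error bound improves from $O(\ee^{1/5})$ to $O(\ee^{1/2})$.
Separately, Simpson's three exact escape probabilities for the reduced noisy system are proved without special functions.
\end{abstract}

\section{Introduction}
\label{sec:INTRO}

When a vector field points towards a line of discontinuity from both sides, its orbits slide along the line \cite{Fi88}.
Sliding may end at a {\em two-fold}, where both halves of the field are tangent to the line \cite{KuRi03}.
If both tangencies are visible, an open set of initial points can be funnelled into the two-fold,
and the equations do not determine on which side the orbits leave.

Hysteresis removes this indeterminacy.
It reproduces sliding motion as the band shrinks \cite{BoSe17},
although near tangencies it can create limit cycles \cite{Ma16,NoSa26} or chaos \cite{BoSe21}.
At a visible-visible two-fold the initial points with the two possible fates become finely interleaved, so one asks for their proportions.
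The same question is classical for slow passage through a separatrix \cite{Ar63,Ne17}.

Simpson \cite{Si14} answered it for the two-fold.
His Lemma 1, the one limit $\ee \to 0$ that is established rigorously in that paper,
states that the fraction of orbits heading right tends to $\frac{\cA}{\cA+\cB}$, where $\cA$ and $\cB$ are local coefficients.
The difficulty is that errors accumulate over $O(\ee^{-1})$ switches.
He controls the first $\ee^{-1/5}$ cycles by an induction on the errors in a series expansion, and the later ones by a second expansion.
No other proof is known to us.

The proof given here needs no induction and no division into early and late cycles.
Three solutions of a scalar ODE mark the boundaries between the two fates,
and one differential inequality shows that the ratio of their gaps is almost constant.
The critical orbits that we use are Simpson's, and the coordinate $\frac{1}{2}y^2$ is suggested by his recursion.
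Taking a phase as the independent variable is a standard device in averaging,
and the inequality is a continuous form of the distortion estimate of Denjoy \cite{De32} and Schwartz \cite{Sc63}.

Simpson also considers time-delay, numerically, and noise, for which his Lemma 2 gives three exact values for a reduced equation.
We prove these values too, by arguments independent of the hysteretic case.

The system is specified in \S\ref{sec:TWOFOLD}.
Hysteresis is treated in \S\ref{sec:HYST} and Appendix \ref{sec:HYSTPROOF},
and noise in \S\ref{sec:NOISE} and Appendix \ref{sec:NOISEPROOF}.
Closing remarks form \S\ref{sec:CONC}.

\section{The planar two-fold}
\label{sec:TWOFOLD}

After scaling, the system near the two-fold is
\begin{equation}
(\dot{x},\dot{y}) = \begin{cases}
\big( -\cA y + O(|x|+y^2) ,\; \cB + O(|x|+|y|) \big) \;, & x < 0 \;, \\
\big( y + O(|x|+y^2) ,\; 1 + O(|x|+|y|) \big) \;, & x > 0 \;,
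\end{cases}
\label{eq:ode}
\end{equation}
with $\cA, \cB > 0$.
We assume that the left and right half-systems are each $C^2$ on a neighbourhood of the origin, and put $\beta = \cB/\cA$.

Since $\dot{y} > 0$, the orbits of each half-system are graphs $x(y)$.
Their slopes $m = \dot{x}/\dot{y}$ are
\begin{equation}
m^L(x,y) = -\frac{y}{\beta} + O(|x|+y^2) \;, \qquad
m^R(x,y) = y + O(|x|+y^2) \;.
\label{eq:slopes}
\end{equation}
Along an orbit $x'' = m_y + m m_x$, which is $-1/\beta + O(|x|+|y|)$ for the left half-system and $1 + O(|x|+|y|)$ for the right.
Left orbits are therefore concave and right orbits convex.

We work in a rectangle $|x| \le x^*$, $|y| \le y^*$.
First $y^*$ is fixed small.
Then $x^*$ is fixed so small that the left and right orbits through the origin
leave the rectangle through the interiors of its left and right sides respectively.
Throughout, $\ee$ is small, and the constants in $O(\cdot)$ do not depend on it.

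\section{Hysteresis}
\label{sec:HYST}

In the hysteretic system an orbit follows the right half-system until it meets $x = -\ee$,
then the left half-system until it meets $x = \ee$, and so on.
It {\em heads right} if it leaves $|x| < x^*$ through $x = x^*$, and {\em heads left} if it leaves through $x = -x^*$.
Fix the half-system with which orbits start.
For an interval $I$, let $q_I$ be the proportion, by length, of those $y \in I$ for which the orbit of $(0,y)$ heads right.

\subsection{The last switch}

By (\ref{eq:slopes}) and the implicit function theorem,
a right orbit $\gamma^R$ is tangent to $x = -\ee$ at a height $\eta^R = O(\ee)$,
and a left orbit $\gamma^L$ is tangent to $x = \ee$ at a height $\eta^L = O(\ee)$.
Let $(\ee,y^R)$ and $(-\ee,y^L)$ be the points at which $\gamma^R$ and $\gamma^L$ enter the band $|x| \le \ee$.
Within the band these two orbits have $y = O(\sqrt{\ee})$,
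so Taylor's theorem and the formula for $x''$ give $y^R, y^L < 0$ and
\begin{equation}
\tfrac{1}{2} (y^R)^2 = 2 \ee + O(\ee^{3/2}) \;, \qquad
\tfrac{1}{2} (y^L)^2 = 2 \beta \ee + O(\ee^{3/2}) \;.
\label{eq:entry}
\end{equation}
They leave the band at positive heights of order $\sqrt{\ee}$ and, by continuous dependence, go on to $x = x^*$ and $x = -x^*$ respectively.

Orbits of the same half-system cannot cross.
Hence a passage across the band preserves the order of heights, and $\gamma^R$ and $\gamma^L$ act as barriers:
\begin{itemize}
\item[(R)] An orbit that switches at $(\ee,y)$ with $y < y^R$ lies to the left of $\gamma^R$, so it reaches $x = -\ee$ below $\eta^R$.
If instead $y^R < y < \eta^L$, it lies to the right of $\gamma^R$, so it never switches again and heads right.
\item[(L)] Likewise, an orbit that switches at $(-\ee,y)$ with $y < y^L$ reaches $x = \ee$ below $\eta^L$.
If instead $y^L < y < \eta^R$, it heads left.
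\end{itemize}

\subsection{A scalar equation}

Consider the part of the band where $-y^* \le y \le -\min(1,\sqrt{\beta}) \sqrt{\ee}$.
It contains both entry points.
Here $x = O(y^2)$, so
\begin{equation}
m^L = -\frac{y}{\beta} \big( 1 + O(y) \big) \;, \qquad m^R = y \big( 1 + O(y) \big) \;,
\label{eq:slopes2}
\end{equation}
and, as $y^*$ is small, the bracketed factors lie in $[\frac{1}{2},2]$.

Follow an orbit backwards from a switch on $x = \ee$, letting it zigzag across the band.
Let $s$ be the total horizontal distance travelled, and let $w = \frac{1}{2} y^2$.
For every such orbit the switches occur exactly at the multiples of $2\ee$, and
\begin{equation}
\frac{dw}{ds} = G(s,w) = \begin{cases}
\big| y / m^L(\ee - s, y) \big| \;, & 0 \le s < 2\ee \;, \\
\big| y / m^R(s - 3\ee, y) \big| \;, & 2\ee \le s < 4\ee \;,
\end{cases}
\label{eq:scalar}
\end{equation}
where $y = -\sqrt{2w}$ and $G$ is extended to have period $4\ee$ in $s$.
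By (\ref{eq:slopes2}), $G$ lies between two positive constants.
It equals $\beta + O(\sqrt{w})$ on the first half of a period and $1 + O(\sqrt{w})$ on the second.

Define three solutions of (\ref{eq:scalar}) by
\[
w_1(0) = \tfrac{1}{2} (y^R)^2 \;, \qquad
w_2(-2\ee) = \tfrac{1}{2} (y^L)^2 \;, \qquad
w_3(s) = w_1(s + 4\ee) \;.
\]
Thus $w_1$ continues $\gamma^R$ backwards, $w_2$ continues $\gamma^L$ backwards, and $w_3$ is $w_1$ one cycle earlier.
From (\ref{eq:entry}) and the values of $G$, with errors $O(\ee^{3/2})$,
\begin{equation}
w_1(0) = 2\ee \;, \qquad w_2(0) = 2(1+\beta)\ee \;, \qquad w_3(0) = 2(2+\beta)\ee \;.
\label{eq:initial}
\end{equation}
By uniqueness, $w_1 < w_2 < w_3$ for all $s \ge 0$ at which they are defined.

An orbit between $w_1$ and $w_2$ switches on $x = \ee$ below $y^R$ when $s = 0$.
By (R) and the preservation of order, it next switches on $x = -\ee$ between $y^L$ and $\eta^R$, so by (L) it heads left.
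An orbit between $w_2$ and $w_3$ switches on $x = -\ee$ below $y^L$, and then on $x = \ee$ between $y^R$ and $\eta^L$, so it heads right.
The odds of heading right are therefore measured by
\begin{equation}
\rho(s) = \frac{w_3(s) - w_2(s)}{w_2(s) - w_1(s)} \;, \qquad \text{where} \quad
\rho(0) = \frac{\cA}{\cB} + O(\sqrt{\ee})
\label{eq:rho}
\end{equation}
by (\ref{eq:initial}).
It only remains to see that $\rho$ barely changes with $s$.
This is done in Appendix \ref{sec:HYSTPROOF}, and gives Lemma 1 of \cite{Si14} with a sharper error term.

\begin{theorem}
Let $I = [y_{\rm min},y_{\rm max}]$, where $-y^* < y_{\rm min} < y_{\rm max} < 0$.
For either choice of initial half-system,
\[
q_I = \frac{\cA}{\cA+\cB} + O(\sqrt{\ee}) \;, \quad \text{as } \ee \to 0 \;.
\]
\label{th:hyst}
\end{theorem}

\section{Noise}
\label{sec:NOISE}

For (\ref{eq:ode}) with small additive white noise, Simpson formally magnifies the two-fold and obtains a reduced equation in variables $(u,v)$.
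Its drift is $(-\cA v,\cB)$ for $u < 0$ and $(v,1)$ for $u > 0$, with unit noise in $u$ only.
Like his Lemma 2, the result below concerns this reduced equation.
Taking $v$ as time, it reads
\begin{equation}
du = \begin{cases}
-a v \,dv + \sigma \,dW \;, & u \le 0 \;, \\
v \,dv + dW \;, & u > 0 \;,
\end{cases}
\qquad a = \frac{\cA}{\cB} \;, \quad \sigma = \frac{1}{\sqrt{\cB}} \;.
\label{eq:sde}
\end{equation}
Let $P_T$ be the probability that $u \to +\infty$, given $u(-T) = 0$.
This is the quantity $Q(0,T)$ that Simpson describes through its backward equation,
and his limiting probability is $\varrho_{\rm no} = \lim_{T \to \infty} P_T$.

\begin{theorem}
\begin{itemize}
\item[(i)] If $\cB = \cA^2$, then $P_T = \frac{1}{1+\cA}$ for all $T > 0$.
\item[(ii)] If $\cB = 1$, then $P_T \to \frac{1}{2}$ as $T \to \infty$.
\item[(iii)] For fixed $\cB$, $\limsup_{T \to \infty} |P_T - \frac{1}{2}| \to 0$ both as $\cA \to 0$ and as $\cA \to \infty$.
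\end{itemize}
\label{th:noise}
\end{theorem}

The proof is in Appendix \ref{sec:NOISEPROOF}.
Part (i) is a martingale version of Simpson's reflection argument.
Part (ii) uses the time-reversal symmetry that he identified, but pathwise, in the spirit of Siegmund duality \cite{Si76}.
This covers the discontinuous drift, for which he omits the details.
For (iii) he passes formally to a reflected and absorbed process, and computes its survival probability with Airy functions.
We instead show that the outcome is decided by whether Brownian motion plus a parabola, the process studied by Chernoff \cite{Ch64},
attains its minimum before or after time zero.

\section{Conclusions}
\label{sec:CONC}

The two fates at a hysteretic two-fold are laid down in the ratio $\cA : \cB$ during the last cycle of switching.
Transport back along the sliding region may stretch the corresponding intervals considerably,
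but it stretches neighbouring intervals almost equally, so the ratio survives.
Estimating that ratio directly removes the need to locate individual switching points.
The time-delayed problem, and the justification of the reduction to (\ref{eq:sde}), are left open in \cite{Si14} and are not addressed here.

\appendix

\section{Proof of Theorem \ref{th:hyst}}
\label{sec:HYSTPROOF}

On each half-period $G = \pm y/m$, with $x$ fixed by $s$.
Since $\partial_w = y^{-1} \partial_y$,
\[
\pm G_{ww} = -\frac{m_{yy}}{y m^2} - \frac{(m - y m_y)(m + 2 y m_y)}{y^3 m^3} \;.
\]
By (\ref{eq:slopes2}), $|m|$ is comparable to $|y|$.
By Taylor's theorem, $m - y m_y = m(x,0) + O(y^2) = O(y^2)$.
Hence $G_{ww} = O(|y|^{-3}) = O(w^{-3/2})$.

As $G$ lies between positive constants, we have $w_3 - w_1 = O(\ee)$ and $w_1(s) \ge c(\ee + s)$ for some constant $c > 0$.
By the mean value theorem there are $\xi_1 \in (w_1,w_2)$ and $\xi_2 \in (w_2,w_3)$ such that, between switches,
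\[
\left| \frac{d}{ds} \ln \rho \right|
= \big| G_w(s,\xi_2) - G_w(s,\xi_1) \big|
\le (w_3 - w_1) \max_{[w_1,w_3]} |G_{ww}|
= O \left( \frac{\ee}{(\ee+s)^{3/2}} \right) .
\]
Since $\int_0^\infty \ee (\ee+s)^{-3/2} \,ds = 2\sqrt{\ee}$, it follows from (\ref{eq:rho}) that
\begin{equation}
\rho(s) = \frac{\cA}{\cB} + O(\sqrt{\ee}) \;,
\label{eq:key}
\end{equation}
uniformly in $s \ge 0$, for as long as $w_3(s) \le \frac{1}{2} (y^*)^2$.

Initial points on $x = 0$ correspond to $s_n = (4n+3)\ee$ if they start with the right half-system,
and to $s_n = (4n+1)\ee$ if they start with the left.
Because $w_3(s_n) = w_1(s_{n+1})$, the cells $[w_1(s_n),w_3(s_n)]$ abut, and for small $\ee$ the corresponding $y$-intervals cover $I$.
In each cell the points below $w_2(s_n)$ head left and those above it head right, apart from endpoints.
By (\ref{eq:key}), the latter make up a fraction
\[
\frac{\rho(s_n)}{1+\rho(s_n)} = \frac{\cA}{\cA+\cB} + O(\sqrt{\ee})
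\]
of the cell.
Each cell has length $O(\ee)$ and $I$ is bounded away from $0$.
So on a cell that meets $I$, the derivative $dw/dy = y$ varies by a factor $1 + O(\ee)$,
and the same formula holds for the fraction measured in $y$.
The two incomplete cells at the ends of $I$ contribute $O(\ee)$.
Summing over the cells proves the theorem. \qed

\section{Proof of Theorem \ref{th:noise}}
\label{sec:NOISEPROOF}

A scalar SDE with bounded measurable drift, and a diffusion coefficient that is a positive step function of the state with finitely many steps,
has a unique strong solution \cite[Ch.~IX]{ReYo99}.
This applies to (\ref{eq:sde}) on bounded time intervals, and the solution spends no time at $0$.
We take $W$ to be a two-sided Brownian motion with $W(0) = 0$, filtered by its increments, and put $X(v) = W(v) + \frac{1}{2} v^2$.
Tanaka's formula gives, for the positive and negative parts of $u$,
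\begin{equation}
du^+ = \one_{u > 0} \,dX + d\ell \;, \qquad
du^- = \one_{u \le 0} (a v \,dv - \sigma \,dW) + d\ell \;,
\label{eq:tanaka}
\end{equation}
where $\ell$ is nondecreasing and $\ell(0) = 0$.
Adding these shows that for $v \ge 0$, $|u(v)|$ is at least $\frac{1}{2} \min(1,a) v^2$ plus a martingale with quadratic variation $O(v)$.
So almost surely $u \to +\infty$ or $u \to -\infty$.
We also use the fact that a Brownian motion with drift at least $\mu > 0$, started at $\xi > 0$, hits $0$ with probability at most ${\rm e}^{-2\mu\xi}$.

\subsection*{Part (i)}

Let $h(\xi,v)$ be the probability that $\xi + X(t) - X(v) > 0$ for all $t \ge v$.
By standard parabolic theory, $h$ is smooth on $\xi \ge 0$ and satisfies $h_v + v h_\xi + \frac{1}{2} h_{\xi\xi} = 0$ and $h(0,v) = 0$.
Also $h \ge 1 - {\rm e}^{-2v\xi}$ for $v > 0$.
Put $F(u,v) = \cA h(u,v)$ for $u \ge 0$, and $F(u,v) = -h(-\cA u,v)$ for $u < 0$.
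Then $F$ is $C^1$ and piecewise smooth.
Since $a = \sigma = 1/\cA$, it satisfies the backward equation of (\ref{eq:sde}) on both sides of $u = 0$.
By It\^o's formula $F(u(v),v)$ is a bounded martingale.
It starts at $0$, and tends to $\cA$ if $u \to +\infty$ and to $-1$ if $u \to -\infty$.
Hence $\cA P_T = 1 - P_T$. \qed

\subsection*{Part (ii)}

Now $du = v \,b(u) \,dv + dW$, where $b = \one_{u > 0} - \cA \one_{u \le 0}$ is nondecreasing.
Let $\hat{u}$ solve the same equation with $\hat{u}(-T) = 0$, but driven by $W(-v)$.
Put $z(v) = \hat{u}(-v)$ for $0 \le v \le T$.
The drift is odd in $v$, so
\[
z(v) = -\int_v^T t \,b(z(t)) \,dt + W(v) - W(T) \;.
\]
Thus $z$ satisfies the same integral equation as $u$, and $z(T) = 0$.
The values $u(0)$ and $z(0)$ are the same function of the two independent halves of $W$, so $\Delta = u(0) - z(0)$ is symmetric.
For $T \ge 1$, Girsanov's theorem on $[-1,0]$ and the Cauchy--Schwarz inequality give
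$\PP[u(0) \in J] \le C |J|^{1/2}$ for every interval $J$, with $C$ independent of $T$.
By independence, $\PP[|\Delta| \le \delta] \le C \sqrt{2\delta}$.
In particular $\PP[\Delta > 0] = \frac{1}{2}$.

On $[0,T]$ the derivative $(u-z)' = v (b(u) - b(z))$ is zero or has the sign of $u - z$.
So $u(T)$ has the sign of $\Delta$, and $|u(T)| \ge |\Delta|$.
After time $T$ the drift points away from $0$ and has size at least $cT$, where $c = \min(1,\cA)$.
Therefore $|P_T - \frac{1}{2}| \le \EE \,{\rm e}^{-2cT|\Delta|} \to 0$. \qed

\subsection*{Part (iii)}

The substitution $(u,v) = (-\lambda \tilde{u}, \kappa \tilde{v})$, with $\lambda = a \kappa^2 = \sigma \sqrt{\kappa}$,
replaces $(\cA,\cB)$ by $(1/\cA,1/\cB)$ and exchanges the two fates.
It is therefore enough to show that $P_T \to \frac{1}{2}$ as $a, T \to \infty$ with $\sigma$ fixed.
We assume $a \ge 1$.

Let $M_- = -\min_{v \le 0} X$ and $M_+ = -\min_{v \ge 0} X$.
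These are independent, identically distributed, integrable and almost surely positive.
They have no atoms, because for $\delta > 0$ the minimum of $X$ over $[\delta,\infty)$ is the Gaussian $X(\delta)$ plus an independent variable.
Hence $\PP[M_- > M_+] = \PP[M_- \ge M_+] = \frac{1}{2}$.
Integrating (\ref{eq:sde}) from the most recent zero of $u$ gives, for $-T \le t \le 0$,
\begin{equation}
u^+(0) \le M_- \;, \qquad
u^-(t) \le \sup_{r \ge 0} \big( \sigma W(t-r) - \sigma W(t) - \tfrac{1}{2} r^2 \big) \;.
\label{eq:apriori}
\end{equation}
The expectations of both bounds are finite and independent of $a$, $t$ and $T$.

{\em Lower bound.}
Fix $H > 0$, take $T \ge H$, and let $\theta_-$ be the time in $[-H,0]$ for which $u \le 0$.
Taking expectations in (\ref{eq:sde}) gives
\[
\tfrac{a}{2} \,\EE \theta_-^2 \le a \,\EE \int_{-H}^0 |v| \one_{u \le 0} \,dv
\le \EE u^+(0) + \EE u^-(-H) + \tfrac{1}{2} H^2 \;.
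\]
So $\EE \theta_- \to 0$ as $a \to \infty$, uniformly in $T$.
By (\ref{eq:tanaka}), for all $t \in [-H,0]$,
\[
u^+(0) \ge -X(t) - \int_t^0 \one_{u \le 0} \,dW \;.
\]
By Doob's inequality, the supremum over $t$ of the absolute value of this integral tends to $0$ in probability.
Since $H$ is arbitrary, this and (\ref{eq:apriori}) show that $u^+(0) \to M_-$ in probability as $a, T \to \infty$.
If $u^+(0) > M_+$, then $u(v) = u(0) + X(v) > 0$ for all $v \ge 0$.
Hence $\liminf P_T \ge \frac{1}{2}$.

{\em Upper bound.}
Let $\theta(v)$ be the time in $[0,v]$ for which $u \le 0$.
By the Dambis--Dubins--Schwarz theorem, $\int_0^v \one_{u \le 0} \,dW = \tilde{W}(\theta(v))$ for a Brownian motion $\tilde{W}$.
Let $K$ be the maximum of $|\tilde{W}|$ up to the last time $r$ at which $\frac{a}{2} r^2 \le \sigma \tilde{W}(r)$.
By Brownian scaling, $K$ has the law of $a^{-1/3}$ times a fixed finite random variable.

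Suppose $u \to +\infty$.
Then $\theta(\infty)$ is finite and $u^-$ eventually vanishes, so the second equation of (\ref{eq:tanaka}) gives
\[
\tfrac{a}{2} \theta(\infty)^2 + \ell(\infty) \le \sigma \tilde{W}(\theta(\infty)) \;.
\]
Thus $|\tilde{W}(\theta(v))| \le K$ and $\ell(v) \le \sigma K$ for all $v \ge 0$.
The first equation of (\ref{eq:tanaka}), with (\ref{eq:apriori}), now gives
$0 \le u^+(v) \le M_- + X(v) + (1+\sigma) K$ for all $v \ge 0$.
Therefore $P_T \le \PP[M_+ \le M_- + (1+\sigma) K]$, and so $\limsup P_T \le \frac{1}{2}$. \qed

\begin{thebibliography}{99}

\bibitem{Ar63} V.I.~Arnold. Small denominators and problems of stability of motion in classical and celestial mechanics. {\em Russian Math. Surveys}, 18(6):85--191, 1963.

\bibitem{BoSe17} C.~Bonet, T.M.~Seara, E.~Fossas, and M.R.~Jeffrey. A unified approach to explain contrary effects of hysteresis and smoothing in nonsmooth systems. arXiv:1610.08276.

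\bibitem{BoSe21} C.~Bonet and T.M.~Seara. Two regularizations of the grazing-sliding bifurcation giving non equivalent dynamics. arXiv:2111.09069.

\bibitem{Ch64} H.~Chernoff. Estimation of the mode. {\em Ann. Inst. Statist. Math.}, 16:31--41, 1964.

\bibitem{De32} A.~Denjoy. Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore. {\em J. Math. Pures Appl.}, 11:333--375, 1932.

\bibitem{Fi88} A.F.~Filippov. {\em Differential Equations with Discontinuous Righthand Sides.} Kluwer, 1988.

\bibitem{KuRi03} Yu.A.~Kuznetsov, S.~Rinaldi, and A.~Gragnani. One-parameter bifurcations in planar Filippov systems. {\em Int. J. Bifurcation Chaos}, 13(8):2157--2188, 2003.

\bibitem{Ma16} O.~Makarenkov. Bifurcation of limit cycles from a fold-fold singularity in planar switched systems. arXiv:1603.03117.

\bibitem{Ne17} A.~Neishtadt. Averaging method for systems with separatrix crossing. arXiv:1705.04347.

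\bibitem{NoSa26} D.D.~Novaes, P.~Santana, and D.J.W.~Simpson. Hopf-like bifurcations induced by hysteresis and time-delay near monodromic tangential singularities. arXiv:2608.10581.

\bibitem{ReYo99} D.~Revuz and M.~Yor. {\em Continuous Martingales and Brownian Motion.} Springer, third edition, 1999.

\bibitem{Sc63} A.J.~Schwartz. A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds. {\em Amer. J. Math.}, 85:453--458, 1963.

\bibitem{Si76} D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. {\em Ann. Probab.}, 4:914--924, 1976.

\bibitem{Si14} D.J.W.~Simpson. On resolving singularities of piecewise-smooth discontinuous vector fields via small perturbations. arXiv:1304.4317, 2013.

\end{thebibliography}

\end{document}
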